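\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\title{Morse local-to-global groups with no hyperbolic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely generated group which has $\sigma$-compact Morse boundary, contains a Morse element and is not virtually cyclic, but is not quasi-isometric to any acylindrically hyperbolic group. Moreover, no Lipschitz map from this group to a hyperbolic space detects its Morse geodesics. Thus the Morse local-to-global property is strictly weaker than Morse detectability. The obstruction is a maximum principle on finite subgroups, and it requires no equivariance.

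In the other direction, we show that every biautomatic group is Morse local-to-global, and that a biautomatic group with a cut point in some asymptotic cone is virtually cyclic or acylindrically hyperbolic.
\end{abstract}

\section{Introduction}

Morse geodesics are usually found and controlled through an auxiliary hyperbolic space, such as a curve graph or a Bass--Serre tree. There are two standard ways to formalize this. The first is acylindrical hyperbolicity \cite{Osi16}, which asks for an action. The second is the \emph{Morse detectability} of Russell, Spriano and Tran \cite{RST}. It asks only for a coarsely Lipschitz map to a hyperbolic space such that a quasi-geodesic is Morse exactly when its image is a quasi-geodesic. Detectability implies the Morse local-to-global (MLTG) property, and this is how that property was established for hierarchically hyperbolic groups \cite{RST} and for graph products of infinite groups \cite{Per}.

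Abbott and Zbinden \cite{AZ} asked which forms of negative curvature can be read from the topology of the Morse boundary. They proved that a group is MLTG if and only if its Morse boundary is $\sigma$-compact. They also constructed a non-elementary MLTG group which is not acylindrically hyperbolic. Their obstruction concerns isometric actions of that particular group. It uses that all translates of a path have isometric images in the hyperbolic space. The Morse boundary, however, depends only on the quasi-isometry type, so the following question remains.

\begin{ques}\label{q:main}
Does a non-elementary group with $\sigma$-compact Morse boundary have a hyperbolic model once equivariance is given up? Is it Morse detectable? Is it quasi-isometric to an acylindrically hyperbolic group?
\end{ques}

We show that both answers are negative.

\begin{thm}\label{thm:main}
There is a finitely generated group $G$, not virtually cyclic, with the following properties.
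\begin{enumerate}[(1)]
\item The Morse boundary of $G$ is $\sigma$-compact, so $G$ is MLTG, and $G$ contains a Morse element.
\item Let $\pi$ be a coarsely Lipschitz map from $G$ to a hyperbolic space, and let $w\in G$ be a Morse element. There is no $K$ such that all the paths $i\mapsto\pi(gw^i)$, for $g\in G$, are $K$--quasi-geodesics.
\item $G$ is not quasi-isometric to any finitely generated acylindrically hyperbolic group.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:detect}
There are MLTG groups which are not Morse detectable. They can be chosen to be acylindrically hyperbolic.
\end{cor}

The obstruction is the following elementary fact. It takes the place of the lemma on cycles in hyperbolic spaces used in \cite{AZ}.

\begin{lem}[Maximum principle]\label{lem:max}
Let $Y$ be a $\delta$--hyperbolic geodesic space and let $K\geq1$. There is $C=C(\delta,K)$ with the following property. Let $Z\subset Y$ be finite and non-empty, and for each $z\in Z$ let $q_z\colon\Z\to Y$ be a $K$--quasi-geodesic with $q_z(0)=z$. Then for every $k\geq0$ there are $z\in Z$ and a sign such that $d(q_z(\pm k),Z)\geq k/K-C$.
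\end{lem}

We build finite subgroups $F\leq G$ from which Morse geodesics appear not to escape. For (2), a segment labelled $w^{\pm k}$ which starts in $F$ ends at distance $o(k)$ from $F$. For (3), every segment of length at most $k$ with a given Morse gauge which starts in $F$ can be joined back to $F$ through three flat pieces of length $O(k)$. Acylindrical actions compress such pieces to size $o(k)$. In both cases the return paths are far from Morse, and this keeps the Morse boundary $\sigma$-compact.

The group is a limit of Dehn fillings at lacunary scales. This general scheme is that of Olshanskii, Osin and Sapir \cite{OOS}, and a graded version of it is used in \cite{AZ}.

\subsection{Connections to non-positive curvature}

The phenomena of Theorem~\ref{thm:main} disappear in a classical class of non-positively curved groups.

\begin{thm}\label{thm:biaut}
Every biautomatic group is MLTG. For an infinite biautomatic group $G$, the following are equivalent.
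\begin{enumerate}[(1)]
\item Some asymptotic cone of $G$ has a cut point.
\item The Morse boundary of $G$ is non-empty.
\item $G$ is virtually cyclic or acylindrically hyperbolic.
\end{enumerate}
\end{thm}

In particular, among biautomatic groups, acylindrical hyperbolicity is determined by the quasi-isometry type. The closest work is that of Dru\c tu, Spriano and Zbinden \cite{DSZ} on weak rank rigidity for groups with a navigable path system. Theorem~\ref{thm:biaut} belongs to their programme and may also be accessible by their methods. The idea of trading polygonal detours for short ones should be credited to them. We give a short direct proof, which does not need the paths to be reversible and which ends with Sisto's criterion \cite{Sis18}.

\subsection{Further directions}

The group of Theorem~\ref{thm:main} is not finitely presented, and our method does not settle the finitely presented case of Question~\ref{q:main}; compare \cite[Problem 5.1]{OTY}.

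\begin{ques}
Is every finitely presented MLTG group Morse detectable?
\end{ques}

The proof of Theorem~\ref{thm:biaut} moves both endpoints of a combing line, so it does not apply to automatic groups.

\begin{ques}
Is every automatic group with non-empty Morse boundary either virtually cyclic or acylindrically hyperbolic?
\end{ques}

\paragraph{Outline.} Section~\ref{sec:prelim} collects the results we use. Section~\ref{sec:group} constructs $G$ and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:detect}. Section~\ref{sec:biaut} proves Theorem~\ref{thm:biaut} and is independent of Section~\ref{sec:group}.

\section{Preliminaries}\label{sec:prelim}

Paths in graphs are edge paths, and balls are closed. A $K$--quasi-geodesic is a $(K,K)$--quasi-isometric embedding of an interval.

\subsection{Morse geodesics}

A quasi-geodesic $\gamma$ is \emph{$M$--Morse} if every $Q$--quasi-geodesic from $\gamma(s)$ to $\gamma(s')$ lies in the $M(Q)$--neighbourhood of $\gamma[s,s']$. A space is \emph{MLTG} if for all $M$ and $K$, paths which are $M$--Morse $K$--quasi-geodesics at a large enough local scale are uniformly Morse quasi-geodesics. The Morse boundary of a group is $\sigma$-compact precisely when there are gauges $M_1,M_2,\dots$ such that every Morse geodesic ray is $M_m$--Morse for some $m$; see \cite[Section 2.2]{AZ}.

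\begin{thm}[{\cite[Theorem 1.1]{AZ}}]\label{thm:AZ}
A finitely generated group is MLTG if and only if its Morse boundary is $\sigma$-compact.
\end{thm}

\begin{defn}[\cite{RST}]
A space $X$ is \emph{Morse detectable} if it has a coarsely Lipschitz map $\pi$ to a hyperbolic space such that a quasi-geodesic $\gamma$ is Morse if and only if $\pi\circ\gamma$ is a quasi-geodesic. The constants on each side must depend only on those on the other side and on the quasi-geodesic constants of $\gamma$.
\end{defn}

We use two standard divergence estimates; see \cite[Proposition 3.24]{DMS} and \cite{ACGH}.
\begin{enumerate}[(D1)]
\item Let $\gamma$ be a Morse geodesic ray, and let $Q,\eps>0$. If $\ell$ is large enough, every path of length at most $Q\ell$ joining the endpoints of a subsegment of length $\ell$ passes within $\eps\ell$ of its midpoint.
\item Let $\gamma$ be a $K$--quasi-geodesic of length $\ell$ in a $\delta$--hyperbolic graph. Every path of length at most $Q\ell$ with the same endpoints passes within $B(\delta,K,Q)$ of the middle third of $\gamma$.
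\end{enumerate}
We also need a converse for families, which is proved as in \cite{DMS}.

\begin{lem}\label{lem:criterion}
Let $\mathcal V$ be a family of $K$--quasi-geodesic paths in a graph, closed under taking subpaths. Suppose that for all $Q,\eps>0$ there is $\ell_0$ such that the following holds. If $\gamma\in\mathcal V$ has length $\ell\geq\ell_0$, then every path of length at most $Q\ell$ with the same endpoints passes within $\eps\ell$ of the middle third of $\gamma$. Then there is a gauge $M$ such that every member of $\mathcal V$ is $M$--Morse.
\end{lem}

\begin{proof}
Let $\beta$ be a $q$--quasi-geodesic path joining the endpoints of $\gamma\in\mathcal V$, and let $R$ be its maximal distance from $\gamma$. Fix $C$ large in terms of $q$ and $K$. Take a maximal subpath $\beta'$ which contains a farthest point and stays at distance at least $R/C$ from $\gamma$. Its length is at least $R$. If its length exceeds $CR$, replace it by a subpath of length $CR$. In either case the endpoints of $\beta'$ are within $|\beta'|/C$ of $\gamma$.

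Join these endpoints to $\gamma$ by shortest paths. If $R$ is large, the feet bound a subpath $\gamma'$ of length $\ell$, where $|\beta'|/2q\leq\ell\leq3K|\beta'|$. The two short sides stay at distance at least $\ell/10K$ from the middle third of $\gamma'$, and $\beta'$ stays at distance at least $|\beta'|/C^2$ from it. The hypothesis therefore bounds $R$ in terms of $q$.
\end{proof}

\subsection{Relative hyperbolicity and Dehn filling}

Let $\Gamma$ be finitely generated and hyperbolic relative to finitely many finitely generated subgroups. Write $d$ for the word metric and $\hat d\leq d$ for the relative metric. For a peripheral coset $P$, let $d_P(Z,Z')$ be the diameter of the union of the closest point projections of $Z$ and $Z'$ to $P$. \emph{We measure this diameter in the word metric of the peripheral subgroup.} These functions are equivariant and satisfy the triangle inequality. By \cite{Sis13}, there is an integer $c\geq1$ such that the following hold. Here $Z$ is a point or a peripheral coset distinct from $P$ and $P'$.
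\begin{enumerate}[(P1)]
\item $d_P(Z,Z)\leq c$.
\item If $P\neq P'$, then $\min\{d_P(Z,P'),d_{P'}(Z,P)\}\leq c$.
\item At most $\hat d(x,y)$ cosets $P$ satisfy $d_P(x,y)>c$.
\item For each $K$ there is $c_K$ such that, if $d_P(x,y)\geq c_K$, every $K$--quasi-geodesic from $x$ to $y$ passes within $c_K$ of the projections of $x$ and $y$ to $P$. For each $\lambda$ there is $D$ such that, if $d_P(x,y)>D$, every geodesic from $x$ to $y$ has a subsegment of length at least $\lambda$ in the $c$--neighbourhood of $P$.
\item For each $D$ there is $K$ such that $d(x,y)\leq K\hat d(x,y)$ whenever $d_P(x,y)\leq D$ for all $P$.
\end{enumerate}
An element $w$ is \emph{loxodromic} if it has infinite order and is not conjugate into a peripheral subgroup. In that case $i\mapsto w^i$ is a quasi-geodesic and $\sup_{P,i}d_P(1,w^i)<\infty$. The next lemma is the usual consequence of (P2); compare \cite{BBF}.

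\begin{lem}\label{lem:chain}
Let $P_0$ and $P_{m+1}$ be points, and let $P_1,\dots,P_m$ be peripheral cosets, with consecutive ones distinct. Suppose that $d_{P_i}(P_{i-1},P_{i+1})>10c$ for $1\leq i\leq m$. Then the cosets are pairwise distinct, and
\[
d_{P_i}(P_j,P_{i-1})\leq c\quad(j<i),\qquad d_{P_i}(P_j,P_{i+1})\leq c\quad(j>i).
\]
Every other peripheral coset $P$ satisfies $d_P(P_0,P_{m+1})\leq2c+\max_id_P(P_{i-1},P_i)$.
\end{lem}

\begin{proof}
For $j\leq i-2$, induction on $i-j$ gives $d_{P_{i-1}}(P_j,P_i)>9c$. So $P_j\neq P_i$ by (P1), and the first inequality follows from (P2). The second is symmetric.

For the last claim, let $i\geq1$ be least with $d_{P_i}(P,P_{i+1})>2c$, and put $i=m+1$ if there is no such index. If $i\leq m$, then $d_{P_i}(P,P_{m+1})>c$, so $d_P(P_i,P_{m+1})\leq c$. If $i\geq2$, minimality gives $d_{P_{i-1}}(P,P_0)>7c$, so $d_P(P_0,P_{i-1})\leq c$. Now apply the triangle inequality.
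\end{proof}

\begin{thm}[{\cite[Theorem 1.5]{Osi06}}]\label{thm:osin}
Let $\Gamma$ be hyperbolic relative to $A$. Let $H\leq\Gamma$ be finitely generated and quasi-isometrically embedded in $(\Gamma,\hat d)$, and suppose that $H\cap gHg^{-1}$ is finite for all $g\notin H$. Then $\Gamma$ is hyperbolic relative to $\{A,H\}$.
\end{thm}

The \emph{cusped space} of a relatively hyperbolic pair is the locally finite hyperbolic graph obtained by attaching combinatorial horoballs to a Cayley graph \cite{GM}.

\begin{thm}[{\cite{Osi07,GM}, \cite[Proposition 2.3]{AGM}}]\label{thm:filling}
Let $\Gamma$ be hyperbolic relative to $\{A,H\}$, with cusped space $X$. There is $\delta$ such that for every $R$ the following hold whenever $N\lhd H$ avoids a suitable finite subset of $H\setminus\{1\}$.
\begin{enumerate}[(i)]
\item $A$ and $H/N$ embed in $\bar\Gamma=\Gamma/\langle\!\langle N\rangle\!\rangle$, which is hyperbolic relative to them.
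\item The cusped space $\bar X$ of $\bar\Gamma$ is $\delta$--hyperbolic.
\item The map $\Gamma\to\bar\Gamma$ is injective on the ball of radius $R$, and $X\to\bar X$ sends each ball of radius $R$ centred at a group element isometrically onto a ball of radius $R$.
\end{enumerate}
\end{thm}

\section{A MLTG group with no hyperbolic model}\label{sec:group}

Put
\[
A=F(a,b)\times\langle z_1,z_2\rangle\cong F_2\times\Z^2,\qquad G_1=A*\langle t\rangle,\qquad S=\{a,b,z_1,z_2,t\}.
\]
Every quotient of $G_1$ carries the word metric given by $S$. A quotient $\Gamma$ is \emph{admissible} if $A$ embeds in it, $\Gamma$ is hyperbolic relative to $A$, and $t$ is loxodromic. The letter $P$ denotes a coset of $A$.

For admissible $\Gamma$, let $\cW(\Gamma,D)$ consist of the words which are geodesic in $\Gamma$ or are powers of $t$, and which satisfy $d_P(x,y)\leq D$ for all $P$ and all vertices $x,y$ of the path they label. This set is closed under taking subwords. We call $D$ \emph{large} if $D\geq c$ and $\cW(\Gamma,D)$ contains all powers of $t$.

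\subsection{Making a subgroup finite}

We first extend prescribed elements $u$ to free generators of a new peripheral subgroup. The extension is short, since its length depends on the number of elements $u$ and not on their lengths.

\begin{prop}\label{prop:subgroup}
Let $\Gamma$ be admissible and let $D$ be large. There is $\nu=\nu(\Gamma,D)$ with the following property. Let $U\subset\Gamma$ be finite and non-empty, with $d_P(1,u)\leq D$ for all $u\in U$ and all $P$. Then there are positive words $v_u$ in $a,b$, of length at most $\log_2|U|+\nu$, such that:
\begin{enumerate}[(i)]
\item the elements $h_u=u\,v_u\,t\,v_u^5\,t\,v_u$ freely generate a subgroup $H$, and $\Gamma$ is hyperbolic relative to $\{A,H\}$;
\item the words of $\cW(\Gamma,D)$ label uniform quasi-geodesics in the cusped space of $(\Gamma,\{A,H\})$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $E=2D+2c$. In this proof, lengths of elements of $A$ are measured in $A$. We choose positive words $v_u$ of a common length $\ell\geq20E$ such that, for $u\neq u'$ and all $e,e'\in A$ of length at most $2E$,
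\begin{equation}\label{eq:choice}
|v_u^{-1}ev_{u'}|\geq20E,\qquad|v_uv_{u'}^{-1}|\geq20E,\qquad v_u^5\neq ev_{u'}^5e'.
\end{equation}
Choose them one at a time. Each earlier choice excludes a number of words bounded in terms of $E$, and there are $2^\ell$ candidates. So we may take $\ell\leq\log_2|U|+\nu$.

\smallskip\noindent\textbf{Step 1: chains of cosets.}
Let $h$ be a non-empty reduced word in the $h_u^{\pm1}$. Its expansion consists of powers of the $v_u$, separated by \emph{connectors} of the form $1$, $t^{\pm1}$, $u^{\pm1}$ or $u^{-1}u'$. Every connector $y$ has $d_P(1,y)\leq2D$ for all $P$. An interior connector which lies in $A$ therefore has length at most $2D$, and we merge it with its two neighbours. Since $t\notin A$, no term takes part in two mergers. We obtain
\[
h=y_0s_1y_1\cdots s_my_m,\qquad s_i\in A,\qquad y_1,\dots,y_{m-1}\notin A.
\]
Each letter $h_u^{\pm1}$ contributes one \emph{marked} syllable $s_i=v_u^{\pm5}$. Every other syllable has length between $20E$ and $2\ell+E$. For the lower bound, use \eqref{eq:choice} for syllables $v_u^{-1}yv_{u'}$ and $v_uv_{u'}^{-1}$, and use the exponent sum in $a,b$ for syllables $(v_uyv_{u'})^{\pm1}$.

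Let $x_i=y_0s_1\cdots y_{i-1}$ and $P_i=x_iA$, and put $P_0=1$ and $P_{m+1}=h$. The projections of $P_{i-1}$ and $P_{i+1}$ to $P_i$ lie within $2D+c$ of $x_i$ and $x_is_i$ respectively. So Lemma~\ref{lem:chain} applies. It shows that all earlier terms project within $E$ of $x_i$, and all later terms within $E$ of $x_is_i$. It also gives
\begin{equation}\label{eq:gap}
d_{P_i}(1,h)\geq18E,\qquad d_P(1,h)\leq2E\quad\text{for }P\notin\{P_1,\dots,P_m\}.
\end{equation}
We call $(P_1,\dots,P_m)$ the \emph{chain} of $h$. By (P3), $\hat d(1,h)\geq m$, and $m$ is at least the length of $h$ in the letters $h_u^{\pm1}$. Thus $H$ is free on the $h_u$ and is quasi-isometrically embedded in $(\Gamma,\hat d)$. In particular, no non-trivial element of $H$ stabilizes a coset of $A$.

\smallskip\noindent\textbf{Step 2: malnormality.}
Suppose that $ghg^{-1}=h'$ with $h,h'\in H\setminus\{1\}$. We show that $g\in H$. After multiplying $g$ on both sides by elements of $H$, we may assume that $h$ and $h'$ are cyclically reduced. Let $\cC(h)$ be the bi-infinite chain of the periodic word $\cdots hhh\cdots$.

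By \eqref{eq:gap}, for large $N$ the quantity $d_P(h^{-N},h^N)$ is at least $18E$ if $P\in\cC(h)$, and at most $2E$ otherwise. For distinct $P,P'\in\cC(h)$ and large $N$, the quantity $d_P(h^{-N},P')$ is at least $18E$ if $P$ precedes $P'$, and at most $2c$ otherwise. Now $gh^{\pm N}=h'^{\pm N}g$, and for fixed $P$ and large $N$ we have
\[
d_P(h'^{\pm N},h'^{\pm N}g)=d_{h'^{\mp N}P}(1,g)\leq c.
\]
This follows from (P3), because the cosets $h'^{j}P$ are distinct. Hence $g\cC(h)=\cC(h')$ as ordered sets.

Let $s$ and $s'$ be the syllables attached to a coset by these two descriptions of the chain. Both are determined, up to an error of $E$ at each end, by the projections of the neighbouring cosets. So $s'=ese'$ with $|e|,|e'|\leq2E$. Choose the coset so that $s$ is marked. After inverting $h$ and $h'$ if necessary, we have $s=v_u^5$. Then $|s'|\geq5\ell-4E>2\ell+E$, so $s'$ is marked. Its exponent sum is positive, and \eqref{eq:choice} gives $s'=v_u^5$.

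Comparing this coset and its predecessor in the two chains, we find $k,k'\in H$ with
\[
g\cdot(kuA,\;kuv_utA)=(k'uA,\;k'uv_utA).
\]
The stabilizer of two distinct cosets of $A$ is finite, and hence trivial because $A$ is torsion-free. So $gk=k'$ and $g\in H$. Theorem~\ref{thm:osin} now gives (i).

\smallskip\noindent\textbf{Step 3: quasi-geodesics.}
The words of $\cW(\Gamma,D)$ are uniform quasi-geodesics in $\Gamma$. We claim that they have uniformly bounded projections to the cosets of $H$. If such a projection is large, then by (P4) the path has vertices $x,y$ within a uniform distance $c'$ of points $g$ and $gh$, where $h\in H$ is long.

By (P3), at most $2c'$ cosets satisfy $d_P(x,g)>c$ or $d_P(y,gh)>c$. Any other coset in the translate by $g$ of the chain of $h$ would have $d_P(x,y)\geq18E-2c>D$, which is impossible. So this chain has at most $2c'$ terms. This bounds the length of $h$ and proves the claim.

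By (P5) for the pair $(\Gamma,\{A,H\})$, the words are uniform quasi-geodesics in the relative metric of that pair. The cusped metric dominates the relative metric, so (ii) follows.
\end{proof}

The important point in the next statement is that $B$ does not depend on $R$.

\begin{prop}\label{prop:step}
Let $\Gamma$, $D$ and $H$ be as in Proposition~\ref{prop:subgroup}, and let $Q\geq1$. There is $B\geq1$ such that for every $R$ there is an admissible quotient $\bar\Gamma$ of $\Gamma$ with the following properties.
\begin{enumerate}[(i)]
\item The image of $H$ is finite, and $\Gamma\to\bar\Gamma$ is injective on the ball of radius $R$.
\item Let $\gamma$ be a path of length $\ell$ in the Cayley graph of $\bar\Gamma$, labelled by a word of $\cW(\Gamma,D)$. Every path of length at most $Q\ell$ with the same endpoints passes within $B$ of the middle third of $\gamma$.
\end{enumerate}
\end{prop}

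\begin{proof}
Let $X$ be the cusped space, and let $\delta$ be given by Theorem~\ref{thm:filling}. The words of $\cW(\Gamma,D)$ label $K$--quasi-geodesics in $X$, for some $K$. Choose $R_0$ and $K'$ such that $R_0$--local $K$--quasi-geodesics in $\delta$--hyperbolic graphs are $K'$--quasi-geodesics. Let $B_0=B(\delta,K',Q)+1$, as in (D2). Let $B$ bound the $S$--lengths of the finitely many elements of $\Gamma$ at distance at most $B_0$ from $1$ in $X$.

Since $H$ is free, it has a finite index normal subgroup $N$ to which Theorem~\ref{thm:filling} applies with radius $\max\{R,R_0,B_0\}$. This gives (i). As $H/N$ is finite, $\bar\Gamma$ is hyperbolic relative to $A$. The words of $\cW(\Gamma,D)$ label $R_0$--local $K$--quasi-geodesics in $\bar X$, and hence $K'$--quasi-geodesics. In particular $t$ is loxodromic, so $\bar\Gamma$ is admissible.

Finally, (D2) gives (ii) with $B_0$ in the metric of $\bar X$. Group elements at distance at most $B_0$ in $\bar X$ are at distance at most $B$ in the word metric, by Theorem~\ref{thm:filling}(iii).
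\end{proof}

\subsection{Construction of the group}

Fix a sequence $w_1,w_3,w_5,\dots$ in which every element of $G_1$ occurs infinitely often. We define admissible groups $G_1\to G_2\to\cdots$ inductively. Suppose that $G_n$ has been defined, and let $c_n$ be its constant from (P1)--(P5). If $n$ is odd and $w_n$ is not loxodromic in $G_n$, replace $w_n$ by $t$.

Choose a large $D_n$ which satisfies (P4) for $\lambda=30c_n+n$. If $n$ is odd, require also that $d_P(1,w_n^i)\leq D_n$ for all $P$ and $i$. Write $\cW_n=\cW(G_n,D_n)$ and $\nu_n=\nu(G_n,D_n)$. Next choose $k_n\geq n$ and a set $U_n$ as follows.
\begin{itemize}
\item If $n$ is odd, take $k_n\geq n(7\nu_n+9)$ and $U_n=\{w_n^{k_n},w_n^{-k_n}\}$. Then $|v_utv_u^5tv_u|\leq k_n/n$ for both $u\in U_n$.
\item If $n$ is even, take $k_n\geq2\nu_n$. Let $U_n$ be the set of elements represented by geodesic words in $\cW_n$ of length at most $k_n$. Then $|U_n|\leq11^{k_n}$, so $|v_u|\leq4k_n$.
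\end{itemize}
Let $H_n$ be given by Proposition~\ref{prop:subgroup}, and let $B_n$ be given by Proposition~\ref{prop:step} with $Q=n$. Choose integers
\[
\ell_n\geq2^{n+4}B_n,\qquad R_n\geq(n+1)\ell_n,
\]
so that both sequences are strictly increasing. Let $G_{n+1}$ be the quotient which Proposition~\ref{prop:step} provides for $R=R_n$.

Let $G$ be the direct limit. The map $G_n\to G$ is injective on the ball of radius $R_n$. The group $A$ embeds in $G$, so $G$ is not virtually cyclic. The image $F_n\leq G$ of $H_n$ is finite, and
\begin{equation}\label{eq:trap}
f\,u\,v_u\,t\,v_u^5\,t\,v_u\in F_n\qquad\text{for all }f\in F_n\text{ and }u\in U_n.
\end{equation}

\subsection{The Morse boundary is $\sigma$-compact}

A word which is geodesic in $G$ is geodesic in every $G_n$. We first show that the Morse ones eventually lie in $\cW_n$.

\begin{lem}\label{lem:tame}
For every gauge $M$ there is $m$ such that the label of every $M$--Morse geodesic segment in $G$ lies in $\cW_n$ for all $n\geq m$.
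\end{lem}

\begin{proof}
By the choice of $D_n$, it suffices to find $m$ with the following property: for each integer $c\geq1$, an $M$--Morse geodesic $\gamma$ in the $c$--neighbourhood of $A$ has length less than $30c+m$.

Let $J>c$ be an integer, put $e=J+2c$, and suppose that $|\gamma|\geq10e$. Let $x$ be a middle vertex of $\gamma$. An element $\zeta$ of the centre $\Z^2$ of $A$ with length at most $J$ moves each point of $\gamma$ by at most $e$. Join the endpoints of $\gamma$ to closest points of $\zeta\gamma$. These closest points are at least $6e$ apart, and the resulting path is a $3$--quasi-geodesic through $\zeta x$; see the lemma on concatenations in \cite[Section 2.1]{AZ}.

So $\zeta x$ lies within $M(3)$ of $\gamma$ and within $e$ of $x$. There are at most $\beta(e+1)\leq4\beta J$ such vertices, for an integer $\beta$ depending only on $M$. There are at least $J^2$ choices of $\zeta$, so $J\leq4\beta$. Taking $J=c+4\beta+1$, we conclude that $|\gamma|<30c+40\beta+10$.
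\end{proof}

\begin{lem}\label{lem:t}
In $G$ we have $|t^\ell|\geq\ell/2$ for all $\ell\geq0$.
\end{lem}

\begin{proof}
Suppose that $|t^\ell|\geq\lambda_n\ell$ in $G_n$ for all $\ell$, and put $\lambda_{n+1}=\lambda_n-6B_n/\ell_n$. For $\ell\leq\ell_n$, the length of $t^\ell$ is the same in $G_n$ and $G_{n+1}$. We claim that in $G_{n+1}$,
\[
|t^\ell|\geq\lambda_{n+1}\ell+2B_n\qquad\text{for }\ell\geq\ell_n/3.
\]
For $\ell\leq\ell_n$ this follows from the definition of $\lambda_{n+1}$. For larger $\ell$, a geodesic from $1$ to $t^\ell$ passes within $B_n$ of some $t^i$ with $\ell/3\leq i\leq2\ell/3$. So $|t^\ell|\geq|t^i|+|t^{\ell-i}|-2B_n$, and the claim follows by induction on $\ell$.

Starting from $\lambda_1=1$, we obtain $\lambda_n\geq1-\sum_{j\geq1}6\cdot2^{-j-4}>1/2$ for all $n$. The length of an element in $G$ equals its length in $G_n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
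Let $\mathcal V_m$ consist of the paths in $G$ labelled by powers of $t$, together with the geodesics whose labels lie in $\cW_n$ for all $n\geq m$. By Lemma~\ref{lem:t} these are uniform quasi-geodesics, and the family is closed under taking subpaths.

Suppose that $\gamma\in\mathcal V_m$ has length $\ell$, where $\ell_n\leq\ell<\ell_{n+1}$ and $n\geq m$. Let $\beta$ be a path of length at most $n\ell$ with the same endpoints. The loop they form has length at most $R_{n+1}$, so it lifts to a loop in $G_{n+1}$. By Proposition~\ref{prop:step}, $\beta$ passes within $B_n\leq2^{-n}\ell$ of the middle third of $\gamma$.

Lemma~\ref{lem:criterion} now gives a gauge $M_m$ for all of $\mathcal V_m$. In particular $t$ is a Morse element. By Lemma~\ref{lem:tame}, the subsegments of any Morse ray all lie in a single $\mathcal V_m$, so the ray is $M_m$--Morse. Hence the Morse boundary is $\sigma$-compact, and $G$ is MLTG by Theorem~\ref{thm:AZ}.
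\end{proof}

\subsection{Maps to hyperbolic spaces}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Fix $o\in Y$, and choose $z\in Z$ farthest from $o$. Put $y_\pm=q_z(\pm k)$. The Gromov product $(y_-|y_+)_z$ is bounded in terms of $\delta$ and $K$. By hyperbolicity, so is $(o|y)_z$ for some $y\in\{y_-,y_+\}$. Therefore
\[
d(o,y)=d(o,z)+d(z,y)-2(o|y)_z\geq d(o,z)+k/K-C.
\]
Since $Z$ lies in the ball of radius $d(o,z)$ about $o$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $w$ be a Morse element, and lift it to $G_1$. It has infinite order in every $G_n$. It is not conjugate into $A$, because the centralizer of a Morse element cannot contain $\Z^2$. So it is loxodromic in every $G_n$, and $w_n=w$ for infinitely many odd $n$.

Suppose that $d(\pi(x),\pi(y))\leq Ld(x,y)+L$ for all $x,y$, and that all the paths $i\mapsto\pi(gw^i)$ are $K$--quasi-geodesics. For the above values of $n$, \eqref{eq:trap} shows that $fw^{\pm k_n}$ lies within $k_n/n$ of $F_n$ for every $f\in F_n$. Lemma~\ref{lem:max}, applied to $Z=\pi(F_n)$, gives
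\[
k_n/K-C\leq Lk_n/n+L.
\]
This fails for large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:detect}]
The cosets of $\langle t\rangle$ are uniformly Morse quasi-geodesics in $G$, so $G$ is not Morse detectable by Theorem~\ref{thm:main}(2). The group $G*\Z$ is acylindrically hyperbolic, and it is MLTG by \cite[Theorem 5.1]{RST}. The cosets of $\langle t\rangle$ remain uniformly Morse in $G*\Z$. A map detecting them would restrict to a map on $G$ which contradicts Theorem~\ref{thm:main}(2).
\end{proof}

For the last part of the theorem we use two properties of an acylindrical action of a finitely generated group $G'$ on a hyperbolic space $Y$. Write $d_Y$ for the pseudo-metric on $G'$ induced by an orbit map. First, loxodromic elements are Morse \cite{Sis16}. Second, Mathieu and Sisto \cite[Proposition 10.4]{MS} provide a constant $C$ and a function $\omega$ tending to infinity with the following property. If $\alpha_i$ is a path from $g_i$ to $g_i'$ in the Cayley graph of $G'$, for $i=1,2$, then
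\begin{equation}\label{eq:MS}
\max_i|\alpha_i|\geq\big(d_Y(g_1,g_1')-d_Y(g_1,g_2)-d_Y(g_1',g_2')-C\big)\,\omega\big(d_{G'}(\alpha_1,\alpha_2)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose that $\phi\colon G\to G'$ is a quasi-isometry with quasi-inverse $\psi$, where $G'$ acts acylindrically on $Y$ with a loxodromic element $h$. Let $\pi\colon G\to Y$ be the composition of $\phi$ with an orbit map.

We claim that for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{eq:sublinear}
d(\pi(g),\pi(gv))\leq\eps|v|_A+C_\eps\qquad\text{for all }g\in G\text{ and }v\in F(a,b).
\end{equation}
Consider the two paths labelled by $v$ which start at $g$ and at $gz_1^J$. Their corresponding endpoints are at distance at most $J$. The distance between the paths is at least $\min\{|xz_1^J|:x\in F(a,b)\}$. This tends to infinity with $J$, because the sets $F(a,b)z_1^J$ are pairwise disjoint and balls in $G$ are finite. Transfer the two paths to $G'$ by $\phi$, which multiplies their lengths by at most a constant. Applying \eqref{eq:MS} with $J$ large in terms of $\eps$ gives \eqref{eq:sublinear}.

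For $f\in G$, put $q_f(0)=f$ and $q_f(i)=\psi(\phi(f)h^i)$ for $i\neq0$. The $q_f$ are uniformly Morse quasi-geodesics, and the $\pi\circ q_f$ are $K$--quasi-geodesics for a uniform $K$. So there is a gauge $M$ such that every geodesic from $f$ to $q_f(i)$ is $M$--Morse. There is also $\theta>0$ such that $d(f,q_f(i))\leq|i|/\theta$ for all $f$ and $i$.

Let $n$ be even and large, and put $j=\lfloor\theta k_n\rfloor$. By Lemma~\ref{lem:tame}, for each $f\in F_n$ and each sign we have $q_f(\pm j)=fu$ for some $u\in U_n$. By \eqref{eq:trap}, this point is joined to $F_n$ by two edges labelled $t$ and three elements of $F(a,b)$ of total length at most $28k_n$. So \eqref{eq:sublinear} gives
\[
d\big(\pi(q_f(\pm j)),\pi(F_n)\big)\leq28\eps k_n+3C_\eps+C',
\]
where $C'$ depends only on $\pi$. On the other hand, Lemma~\ref{lem:max} shows that the left-hand side is at least $j/K-C$ for some $f$ and some sign. Taking $\eps<\theta/28K$ and letting $n$ tend to infinity, we reach a contradiction.
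\end{proof}

If $G$ were finitely presented, it would equal $G_n$ for some $n$. It would then be acylindrically hyperbolic, contrary to what we have just proved.

\section{Biautomatic groups}\label{sec:biaut}

Let $G$ be biautomatic. Choose a biautomatic structure with uniqueness; its words are uniform quasi-geodesics \cite[Theorems 2.5.1 and 3.3.4]{ECH}. Let $\cP$ be the set of paths labelled by subwords of accepted words. It is $G$--invariant and closed under taking subpaths, and it contains a path $\sigma(x,y)$ from any $x$ to any $y$.

Since the language is regular, each subword can be completed to an accepted word by adding a bounded prefix and suffix. The two-sided fellow traveller property therefore gives an integer $\kappa\geq1$ such that:
\begin{enumerate}[(B1)]
\item a path in $\cP$ from $x$ to $y$ has length at most $\kappa d(x,y)+\kappa$;
\item two paths in $\cP$ whose initial points are within $s$, and whose terminal points are within $s$, are at Hausdorff distance at most $\kappa(s+1)$.
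\end{enumerate}
The constants implicit in $O(\cdot)$ below depend only on $\kappa$.

\subsection{Angles}

Fix an integer $r\geq2\kappa$, and put $\rho=(4\kappa+2)r$ and $\lambda=2\kappa+2$.

\begin{defn}
For $x,y\notin B(m,\rho)$, the \emph{angle} $\angle_m(x,y)\in\N\cup\{\infty\}$ is the least number of paths of $\cP$ which avoid $B(m,\rho)$ and can be concatenated, each in either direction, to join $x$ to $y$.
\end{defn}

Angles are equivariant and symmetric, and they satisfy the triangle inequality.

\begin{lem}\label{lem:short}
If $\angle_m(x,y)=n<\infty$, then $x$ and $y$ are joined by a path which avoids $B(m,r)$ and has length $O(nr+d(m,x)+d(m,y))$.
\end{lem}

\begin{proof}
For $x\notin B(m,\rho)$, let $x^-$ be the first vertex of $\sigma(x,m)$ at distance $\rho$ from $m$, and let $x^+$ be the last such vertex of $\sigma(m,x)$. Say that two points are \emph{linked} if they are joined by a path of length $O(r)$ avoiding $B(m,r)$.

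We claim that $x^-$ and $y^+$ are linked whenever some $p_0\in\cP$ from $x$ to $y$ avoids $B(m,\rho)$. Let $x=x_0,x_1,\dots$ be the vertices of $\sigma(x,m)$, and put $p_i=\sigma(x_i,y)$ for $i\geq1$. Let $i$ be least such that $p_i$ meets $B(m,3r)$, say at $q$. By (B2), consecutive paths are at Hausdorff distance at most $2\kappa\leq r$. So $p_0,\dots,p_i$ all avoid $B(m,2r)$.

The part of $p_i$ after $q$ is at Hausdorff distance at most $4\kappa r$ from $\sigma(m,y)$. So we can go from $y^+$ to this part by a geodesic of length at most $4\kappa r$, which avoids $B(m,r)$, and then follow $p_i$ to $q$. Thus $y^+$ is linked to $q$.

Write $x^-=x_j$. If $j\geq i$, the same argument, applied to the part of $p_i$ before $q$ and the part of $\sigma(x,m)$ after $x_i$, links $x^-$ to $q$. If $j<i$, follow $\sigma(x,m)$ from $x_j$ to $x_i$, and then follow $p_i$ to $q$. This path has length $O(r)$ by (B1). It avoids $B(m,2r)$, because $x_j,\dots,x_i$ lie on $p_j,\dots,p_i$. This proves the claim.

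Applying the claim to a trivial path shows that $x^-$ is linked to $x^+$. So the direction in which a path of $\cP$ is traversed does not matter. If $\angle_m(x,y)=n$, we obtain a path from $x^-$ to $y^-$ of length $O(nr)$ avoiding $B(m,r)$. We complete it with the initial parts of $\sigma(x,m)$ and $\sigma(y,m)$.
\end{proof}

\begin{lem}\label{lem:behrstock}
Suppose that $d(m,m')\geq\lambda\rho$, and that either $z\in B(m,\rho)$ or $\angle_m(z,m')\geq2$. Then $z\notin B(m',\rho)$ and $\angle_{m'}(z,m)\leq2$.
\end{lem}

\begin{proof}
In either case $\sigma(z,m')$ meets $B(m,\rho)$ at some point $q$. Its part before $q$ avoids $B(m',\rho)$. Otherwise a terminal subpath would start in $B(m',\rho)$ and have length at least $(\lambda-1)\rho$, contradicting (B1). The path $\sigma(q,m)$ has length at most $2\kappa\rho$, so it also avoids $B(m',\rho)$.
\end{proof}

Following \cite{Sis18}, a set $Z\subset G$ is \emph{$\cP$--contracting} if there are a map $p\colon G\to Z$ and a constant $C$ with two properties. First, $p$ moves the points of $Z$ by at most $C$. Second, if $d(p(x),p(y))\geq C$, every path of $\cP$ between $x$ and $y$, in either direction, passes within $C$ of $p(x)$ and $p(y)$.

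Sisto proves that $\cP$--contracting quasi-geodesics are Morse, with gauge depending only on the constants. He also proves that if an element has a $\cP$--contracting quasi-geodesic orbit in a proper action, then it lies in a virtually cyclic hyperbolically embedded subgroup. In that case $G$ is virtually cyclic or acylindrically hyperbolic \cite{Osi16}.

\begin{lem}\label{lem:contracting}
Let $(m_i)$ be a sequence indexed by $\N$ or $\Z$. Suppose that $\lambda\rho\leq d(m_i,m_{i+1})\leq\Lambda$ for all $i$, and that $\angle_{m_i}(m_{i-1},m_{i+1})\geq20$ for all interior indices $i$. Then $(m_i)$ is a $\cP$--contracting quasi-geodesic, with constants depending only on $G$, $\cP$, $r$ and $\Lambda$.
\end{lem}

\begin{proof}
Say that $z\notin B(m_i,\rho)$ is \emph{left of $i$} if $\angle_{m_i}(z,m_{i-1})\leq2$, and \emph{right of $i$} if $\angle_{m_i}(z,m_{i+1})\leq2$. Lemma~\ref{lem:behrstock} and the triangle inequality give the following, for interior indices.
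\begin{enumerate}[(a)]
\item A point left of $i$ is left of $i+1$, and a point right of $i$ is right of $i-1$.
\item Every point is left of $i+1$ or right of $i-1$.
\item If $z$ is left of $i$ and $z'$ is right of $i$, then $\angle_{m_i}(z,z')\geq16$. So every path of $\cP$ between them meets $B(m_i,\rho)$.
\end{enumerate}
By (a), $m_j$ is left of every $i>j$ and right of every $i<j$. In particular the points $m_i$ are distinct, so each vertex lies in boundedly many balls $B(m_i,\rho)$. By (c), $\sigma(m_j,m_k)$ meets all of these balls with $j<i<k$. Together with (B1), this shows that $(m_i)$ is a quasi-geodesic.

A finite path meets only finitely many of the balls. So (c) also shows that no point is left of arbitrarily negative indices or right of arbitrarily large ones. By (b), for each $z$ there is a least index $i(z)$ such that $z$ is left of $i(z)$. By (a) and (b), $z$ is left of all $i\geq i(z)$ and right of all interior $i\leq i(z)-3$.

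Put $p(z)=m_{i(z)}$, so that $p(m_j)=m_{j+1}$. If $i(z')\geq i(z)+3$, then (c) shows that every path of $\cP$ between $z$ and $z'$ meets the balls of radius $\rho$ about $m_{i(z)}$ and $m_{i(z')-3}$. This is the required property.
\end{proof}

\subsection{Cut points and the Morse local-to-global property}

\begin{proof}[Proof of Theorem~\ref{thm:biaut}]
Let $\gamma$ be a Morse geodesic ray, and put $m_i=\gamma(i\lambda\rho)$. If $\angle_{m_i}(m_{i-1},m_{i+1})<20$, then Lemma~\ref{lem:short} joins $m_{i-1}$ to $m_{i+1}$ by a path of length $O(r)$ avoiding $B(m_i,r)$. By (D1), this does not happen for any $i$ once $r$ is large enough. For such $r$, Lemma~\ref{lem:contracting} shows that $\gamma$ is Morse with a gauge depending only on the integer $r$. So countably many gauges suffice for all Morse rays, and $G$ is MLTG by Theorem~\ref{thm:AZ}.

The implications (3)$\implies$(2) and (2)$\implies$(1) hold for all infinite finitely generated groups \cite{Sis16,DMS}. Assume (1). By homogeneity, we may take the cut point to be the base point. Choose two points which it separates, represented by sequences $(x_n)$ and $(y_n)$, and let $(d_n)$ be the scaling sequence.

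Take $r_n=\lfloor\eps d_n\rfloor$, where $\eps>0$ is so small that $|x_n|,|y_n|\geq\lambda\rho_n$ almost surely. Suppose that $\angle_1(x_n,y_n)<60$ almost surely, where the angle is computed with parameter $r_n$. Then the paths given by Lemma~\ref{lem:short} converge to a path in the cone which joins the two points and avoids the cut point. This is impossible. So for some $r$ there are $x,y\in G$ with
\[
|x|,|y|\geq\lambda\rho\qquad\text{and}\qquad\angle_1(x,y)\geq60.
\]

If $\angle_1(x^{-1},x)\geq20$, then Lemma~\ref{lem:contracting} applies to the sequence $(x^i)_{i\in\Z}$, and similarly for $y$. Otherwise $\angle_1(x^{-1},y)\geq40$ and $\angle_1(y^{-1},x)\geq40$. The lemma then applies to the sequence
\[
\dots,\;y^{-1},\;1,\;x,\;xy,\;xyx,\;\dots,
\]
which is translated by $xy$. In each case some element has a $\cP$--contracting quasi-geodesic orbit. This gives (3).
\end{proof}

\end{document}
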